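# DEFORMATIONS AND INSTABILITY IN COMPLEX HYPERBOLIC GEOMETRY WITHOUT FUNDAMENTAL POLYHEDRA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Apanasov's theorem that Fuchsian groups with four cusps have quasi-Fuchsian deformations in $PU(2,1)$ which are induced by homeomorphisms of the closed ball but by no quasiconformal map. The proof applies to every co-finite group with at least four cusps. It replaces polyhedra and boundary theory of geometrically finite groups by one derivative estimate and a covering argument. A covering argument also proves his companion theorem on quasiconformal bending.

2020 *Mathematics Subject Classification.* 22E40, 30L10, 32Q45, 57K20.

## 1. Introduction and statement of results

This paper concerns deformations of discrete groups that preserve a totally geodesic plane in the complex hyperbolic plane $\mathbb H=\mathbb H^2_{\mathbb C}$. We write $\mathcal T(G)$ for the space of conjugacy classes of discrete faithful representations $G\to PU(2,1)$. We call such a representation *quasi-Fuchsian* if it is type preserving and geometrically finite, with a Jordan curve as limit set.

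A cocompact group acting on a complex geodesic is locally rigid: by Goldman's theorem, nearby representations still preserve a complex geodesic [GM]. Starting from an example of Carneiro and Gusevskii, Apanasov [A1] showed that cusps destroy this rigidity, and that they also destroy quasiconformal stability in the sense of Bers. We prove his Theorem 4.1 in the following form, where "there are groups" has become "for every group".

**Theorem 4.1.** *Let $G\subset PU(2,1)$ preserve a complex geodesic and act on it faithfully as a co-finite Fuchsian group with at least four cusps. The genus and the orders of the cone points are arbitrary. Then there is a smooth curve of quasi-Fuchsian representations $\rho_t:G\to G_t\subset PU(2,1)$, $0\le t<\pi/2$, starting at the inclusion, such that:*

1. *the curve $t\mapsto[\rho_t]\in\mathcal T(G)$ is simple, and for $t>0$ the limit set of $G_t$ is neither a chain nor an $\mathbb R$-circle;*
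2. *$\rho_t(g)=f_tgf_t^{-1}$ for homeomorphisms $f_t$ of $\overline{\mathbb H}$ depending continuously on $t$;*
3. *for $t>0$, no quasiconformal homeomorphism of $\partial\mathbb H$ or of $\mathbb H$ conjugates $G$ onto $G_t$.*

As in [A1], $[0,\pi/2)$ is simply the domain of the curve. We obtain it by rescaling a short interval.

**Corollary 4.2.** *If $G$ is torsion free and $t>0$, the complex hyperbolic surfaces $\mathbb H/G$ and $\mathbb H/G_t$ are homeomorphic but not quasiconformally equivalent.*

The proof in [A1] arranges tangent bisectors and $\mathbb R$-circles into a fundamental polyhedron, deforms the polyhedron, and builds $f_t$ cell by cell. An isomorphism theorem for geometrically finite groups then extends $f_t$ to the limit set. The later constructions of Gusevskii–Parker [GP1, GP2] and Falbel–Koseleff [FK] also use fundamental domains. Weisman's stability theorem [We], proved with automata, allows general deformations of cusps, but its conclusions concern discreteness and limit sets rather than a conjugacy of the ball.

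Here we move the complex geodesics orthogonal to the invariant one, each by an isometry. Turning a cusp does not move these geodesics at all. Transversality therefore has to be checked only on a compact set, where it is automatic. This gives $f_t$, discreteness and the limit curve together (§3). The representations come from the implicit function theorem (§4): we turn the first cusp, the second and third restore the group relation, and the fourth shows that the result is not Fuchsian.

The other deformation theorem of [A1] (Theorem 5.1 there, see also [A2]) treats groups preserving a real plane. We prove it independently in §5.

**Theorem 5.1.** *Let $G\subset PO(2,1)$ be a non-elementary discrete group, and let $\alpha$ be a simple closed two-sided geodesic in the nonsingular part of $\mathbb H^2_{\mathbb R}/G$. For small $|\eta|$, the bending $\rho_\eta$ of $G$ along $\alpha$ is induced by a homeomorphism $F_\eta$ of $\overline{\mathbb H}$ which is bi-Lipschitz in $\mathbb H$ and quasiconformal on $\partial\mathbb H$. In particular $\rho_\eta$ is discrete, faithful and type preserving. The representations $\rho_\eta$ depend holomorphically on $\eta$, and $F_\eta(x)$ is real-analytic in $\eta$ for each $x\in\mathbb H$.*

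Holomorphic dependence on the real parameter $\eta$ means that each $\rho_\eta(g)$ extends to a holomorphic map $\mathbb C\to PGL(3,\mathbb C)$.

Several ingredients are not new. Using the rotation angle of a parabolic as the obstruction is Apanasov's idea. Kim [K] proved that a screw parabolic is not quasiconformally conjugate to a translation; see also Miner [Mi]. Step 1 in §3 is a form of the Ehresmann–Thurston argument, and the tangent space computation in §4 is the usual one of Weil and Goldman. Disc bundles fibered by complex geodesics were constructed, by means of polyhedra, in [AGG]. In §5 we use the standard bending cocycle, the walls called packs in [PP], and a variant of the logarithmic coordinates of Korányi and Reimann.

## 2. Complex hyperbolic geometry and quasiconformal maps

We refer to [G] for background. We use the ball model and the Siegel domain

$$\mathbb H=\{(\zeta,w):u=\operatorname{Re}w-|\zeta|^2>0\},\qquad ds^2=\frac{|d\zeta|^2}{u}+\frac{|\frac12dw-\bar\zeta\,d\zeta|^2}{u^2}.\tag{2.1}$$

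Let $L=\{\zeta=0\}$. The rotations $R_\theta(\zeta,w)=(e^{i\theta}\zeta,w)$ commute with the stabilizer of $L$ in $PU(2,1)$.

The orthogonal projection $\pi:\mathbb H\to L$ is $1$-Lipschitz, commutes with this stabilizer, and satisfies $\pi R_\theta=\pi$. In the ball it is a coordinate projection, so it extends to $\overline{\mathbb H}$. Its fibers $D_z$, $z\in L$, are complex geodesics, and their closures partition $\overline{\mathbb H}\setminus\partial L$.

A parabolic preserving $L$ is conjugate, within the stabilizer of $L$, to

$$S_\theta(\zeta,w)=(e^{i\theta}\zeta,\,w\pm i).\tag{2.2}$$

Its eigenvalues are proportional to $1,1,e^{i\theta}$, so $e^{i\theta}$ is a conjugacy invariant.

The Heisenberg group $\mathcal H=\partial\mathbb H\setminus\{\infty\}$ has coordinates $(\zeta,\operatorname{Im}w)$. In these coordinates, chains and $\mathbb R$-circles through $\infty$ are straight lines. The Cygan metric is given by $d_c(x,x')^2=|w+\bar w'-2\zeta\bar\zeta'|$.

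Quasiconformality refers to the Bergman metric in $\mathbb H$, and to the Carnot–Carathéodory metric on $\partial\mathbb H$. We use three standard facts.

**(a)** A quasi-isometric embedding $L\to\mathbb H$ takes geodesic rays to within bounded Hausdorff distance of geodesic rays, and extends to an embedding of $\partial L$. For a continuous family of such maps with uniform constants, the extensions are jointly continuous. This is the Morse lemma [BH, III.H].

**(b)** A quasi-isometry of $\mathbb H$ extends to a quasiconformal homeomorphism of $\partial\mathbb H$ [Mo, P].

**(c)** A quasiconformal homeomorphism $f$ of $\mathcal H$ is quasisymmetric [KR, HK]. That is, for some homeomorphism $\omega$ of $[0,\infty)$,

$$\frac{d_c(fx,fy)}{d_c(fx,fz)}\le\omega\Big(\frac{d_c(x,y)}{d_c(x,z)}\Big).$$

The following lemma is also known, by a capacity argument going back to Gromov and Pansu. We include the proof.

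**Lemma 2.1.** *A quasiconformal homeomorphism $f$ of $\mathbb H$ is a quasi-isometry.*

*Proof.* For a continuum $E$ put $\operatorname{cap}E=\inf\int|\nabla v|^4$, over smooth compactly supported $v$ with $v\ge1$ on $E$. The map $f$ changes capacities by a bounded factor, and segments of length at most $1$ have bounded capacity. It suffices to show that large diameter forces large capacity, since then $f$ and $f^{-1}$ are coarsely Lipschitz.

A Busemann function $b$ has $|\nabla b|=1$ and constant nonzero Laplacian. Integrating $v^4\Delta b$ by parts and using Hölder's inequality gives $\int v^4\le C\int|\nabla v|^4$.

If $\operatorname{diam}E\ge3N$, there are $N$ disjoint unit balls centered on $E$, and $E$ meets every concentric sphere of radius in $[\frac12,1]$. The Sobolev embedding $W^{1,4}\subset C^0$ on these $3$-spheres shows that each ball contributes at least a fixed $c>0$ to $\int(v^4+|\nabla v|^4)$. Hence $\operatorname{cap}E\ge cN/(C+1)$. $\square$

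## 3. Geometric realization of deformations

Let $G$ preserve $L$ and act on it faithfully as a co-finite Fuchsian group. Let $c_1,\dots,c_k$ generate representatives of the cusp subgroups, with fixed points $p_1,\dots,p_k$.

**Theorem 3.1.** *Let $\rho_t:G\to PU(2,1)$ be a smooth curve of homomorphisms starting at the inclusion. Suppose that*

$$\rho_t(c_j)=h_j(t)\,c_jR_{\tau_j(t)}\,h_j(t)^{-1},\qquad j=1,\dots,k,\tag{3.1}$$

*with smooth $h_j,\tau_j$ such that $h_j(0)=1$ and $\tau_j(0)=0$. Then for small $t$ there are homeomorphisms $f_t$ of $\overline{\mathbb H}$, continuous in $t$, with $f_tg=\rho_t(g)f_t$ for all $g\in G$. Moreover $\rho_t$ is quasi-Fuchsian.*

*Proof.* **Step 1: the map.** Choose open horodiscs $U_j\subset L$ at $p_j$ whose distinct $G$-translates have disjoint closures. In the coordinates (2.2) for $c_j$, the function $s_j=\pm\operatorname{Im}w$ satisfies $s_j(c_jz)=s_j(z)+1$. We construct $M_t(z)\in PU(2,1)$, smooth in $t$ and $z\in L$, with $M_0=1$ and

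$$M_t(gz)=\rho_t(g)M_t(z)g^{-1},\tag{3.2}$$

$$M_t(z)=h_j(t)R_{\tau_j(t)s_j(z)}\quad\text{for }z\in U_j.\tag{3.3}$$

By (3.1), formula (3.3) satisfies (3.2) for $g=c_j$. So it defines a solution of (3.2) on the orbits of slightly larger horodiscs.

To extend this solution, put $u_t(g)=\dot\rho_t(g)\rho_t(g)^{-1}$, so that $u_t(gg')=u_t(g)+\operatorname{Ad}\rho_t(g)\,u_t(g')$. By uniqueness for ordinary differential equations, (3.2) is equivalent to the following condition on $V_t=\dot M_tM_t^{-1}$:

$$V_t(gz)=\operatorname{Ad}\rho_t(g)\,V_t(z)+u_t(g).$$

This condition is affine. It has the global solution $\sum_g\psi(g^{-1}z)u_t(g)$, where the $G$-translates of $\psi$ form a smooth locally finite partition of unity. Patch this to the solution on the horodiscs with a $G$-invariant cut-off equal to $1$ on the $U_j$. Then solve $\dot M_t=V_tM_t$, $M_0=1$.

Now define

$$f_t(x)=M_t(\pi x)\,x,\qquad x\in\overline{\mathbb H}\setminus\partial L.$$

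This map is equivariant by (3.2), and it moves each fiber $D_z$ by an isometry.

**Step 2: the estimate.** For $x\in\overline{D_z}$, let $Q_t(x):T_zL\to T_zL$ be the derivative at $z'=z$ of

$$z'\longmapsto\pi\big(M_t(z)^{-1}M_t(z')\,x\big).$$

Its norm is $G$-invariant and is continuous in $t$ and $x\in\overline{\mathbb H}\setminus\partial L$. It vanishes for $t=0$. It also vanishes for all $t$ when $z\in U_j$, because there $M_t(z)^{-1}M_t(z')$ is a rotation $R_\theta$.

The closed fibers over $L\setminus\bigcup_j GU_j$ form a compact set modulo $G$. Hence $\|Q_t\|\le\frac12$ everywhere for small $t$.

By the chain rule, the differential of $\pi\circ M_t(z)^{-1}\circ f_t$ at $x\in D_z$ is $(1+Q_t(x))\,d\pi$. Since $\pi\circ M_t(z)^{-1}$ is $1$-Lipschitz,

$$|df_t(v)|\ge\tfrac12|d\pi(v)|\qquad\text{for all }v\in T\mathbb H.\tag{3.4}$$

**Step 3: the open ball.** If $df_t(v)=0$, then $v$ is tangent to a fiber by (3.4), so $v=0$. Thus $f_t$ is a local diffeomorphism of $\mathbb H$.

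The metric $f_t^*ds^2$ is complete. Indeed, let $x_n$ be a Cauchy sequence for it. Then $f_t(x_n)$ converges in $\mathbb H$, and $\pi x_n$ converges in $L$ by (3.4). So $x_n=M_t(\pi x_n)^{-1}f_t(x_n)$ converges.

Therefore $f_t$ is a covering of $\mathbb H$, hence a diffeomorphism. Applying (3.4) to the preimage of a geodesic segment gives

$$d(f_tx,f_tx')\ge\tfrac12\,d(\pi x,\pi x').\tag{3.5}$$

**Step 4: the closed ball.** The restriction $f_t|_L$ is an isometry on each $U_j$. By compactness of the remaining part of $L/G$, it is Lipschitz, uniformly for small $t$. By (3.5) it is a bi-Lipschitz embedding. We define $f_t$ on $\partial L$ by (a).

If $z\to\xi\in\partial L$, then by (3.5) the complex geodesic $f_t(D_z)$ leaves every compact set, uniformly in $t$. In the ball model it lies in an affine line, so its Euclidean diameter tends to $0$. It contains $f_t(z)$, which tends to $f_t(\xi)$. This proves that $f_t(x)$ is jointly continuous in $t$ and $x\in\overline{\mathbb H}$.

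The map $f_t$ is injective on $\partial L$ and on each closed fiber. By (3.5), distinct image fibers are at positive distance, so they have no common ideal point. Also by (3.5), the image of a ray in $L$ ending at $\xi$ goes arbitrarily far from any fixed $f_t(D_z)$. By (a), $f_t(\xi)$ is then not an ideal point of $f_t(D_z)$.

So $f_t$ is injective on $\overline{\mathbb H}$. Its image is compact and contains $\mathbb H$, so it is a homeomorphism of $\overline{\mathbb H}$.

It follows that $\rho_t$ is discrete, faithful and type preserving, with limit set $f_t(\partial L)$. The map $f_t$ takes bounded parabolic points to bounded parabolic points, and by (a) it takes conical limit points to conical limit points. Thus $\rho_t(G)$ is geometrically finite in the sense of [B]. $\square$

## 4. Deformations of groups with cusps: flexibility and instability

We first record the obstruction to quasiconformal conjugacy.

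**Lemma 4.3.** *Given $\theta$, there are only finitely many values $e^{i\theta'}$ for which $S_{\theta'}$ is quasiconformally conjugate to $S_\theta$ on $\partial\mathbb H$.*

*Proof.* For $x=(\zeta,w)\in\mathcal H$ we have

$$d_c(x,S_\theta^nx)^2=\big|2|\zeta|^2(1-e^{in\theta})\pm in\big|,\qquad d_c(x,0)^2=|w|\ge|\zeta|^2,$$

with equality for real $w$. Hence

$$\limsup_{x\to\infty}\frac{d_c(x,S^n_\theta x)^2}{d_c(x,0)^2}=2|1-e^{in\theta}|,$$

and any other base point may replace $0$. A conjugating map fixes $\infty$. Applying (c) to it and to its inverse, we find that along any sequence of integers $n$,

$$e^{in\theta}\to1\iff e^{in\theta'}\to1.$$

If $e^{i\theta}$ has finite order, then $e^{i\theta'}$ has the same order. Otherwise $e^{in\theta}\mapsto e^{in\theta'}$ extends to a continuous automorphism of the circle, so $e^{i\theta'}=e^{\pm i\theta}$. $\square$

*Proof of Theorem 4.1.* We may assume that the invariant complex geodesic is $L$. Take the standard presentation of $G$, with generators $c_j,e_j,a_i,b_i$ and relations

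$$e_j^{m_j}=1,\qquad c_1c_2c_3c_4\cdots c_k\,e_1\cdots e_l\prod_i[a_i,b_i]=1.$$

Any change of $c_1,c_2,c_3$ that preserves their product, with the other generators fixed, defines a homomorphism.

**Construction of the deformation.** Choose coordinates in which $c_1=S_\theta$. Let $T_t(\zeta,w)=(\zeta+t,\,w+2t\zeta+t^2)$ be a horizontal Heisenberg translation, and put

$$\rho_t(c_1)=T_t\,c_1R_t\,T_t^{-1}=T_tS_{\theta+t}T_t^{-1}.$$

To compensate for this change, consider

$$\Psi:PU(2,1)^2\times\mathbb R\to PU(2,1),\qquad\Psi(h,h',\tau)=(h\,c_2R_\tau h^{-1})(h'c_3h'^{-1}).$$

We claim that $\Psi$ is a submersion at $(1,1,0)$. Let $J\in\mathfrak{su}(2,1)$ generate the rotations $R_\tau$. After right translation, the image of $d\Psi$ is

$$\operatorname{Im}(1-\operatorname{Ad}c_2)+\operatorname{Ad}c_2\,\operatorname{Im}(1-\operatorname{Ad}c_3)+\mathbb RJ.$$

Suppose $Z$ is orthogonal to this space for the Killing form. Then $Z$ is fixed by $\operatorname{Ad}c_2$, and hence also by $\operatorname{Ad}c_3$. So $\exp(sZ)$ fixes $p_2$ and $p_3$, and preserves $L$. On $L$ it fixes two ideal points and commutes with a parabolic, so it is the identity there. Thus $Z\in\mathbb RJ$. But $Z\perp J$, and the Killing form is negative on the compact generator $J$. Hence $Z=0$, proving the claim.

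A local section of $\Psi$ gives smooth $h_2(t),h_3(t),\tau_2(t)$, starting at $1,1,0$, with

$$\Psi\big(h_2(t),h_3(t),\tau_2(t)\big)=\rho_t(c_1)^{-1}c_1c_2c_3.$$

Let $\rho_t(c_2)$ and $\rho_t(c_3)$ be the two factors of $\Psi$, and keep all the other generators. This is a smooth curve of homomorphisms satisfying (3.1). By Theorem 3.1, on some interval $0\le t<\varepsilon$ it is quasi-Fuchsian and satisfies (2). Shrink $\varepsilon$ so that $\varepsilon<2\pi$ and $e^{i(\theta+t)}\ne1$ for $0<t<\varepsilon$.

**Proof of (1).** The invariant $e^{i(\theta+t)}$ of $\rho_t(c_1)$ shows that the classes $[\rho_t]$ are distinct.

Since $c_4$ is unchanged, the limit set of $G_t$ contains $p_4$. It also contains $p_1=\infty$ and the points $\rho_t(c_1)^np_4$. These points tend to $\infty$, while their $\zeta$-coordinates $t(1-e^{in(\theta+t)})$ are bounded and, for $t>0$, not constant. So they lie on no straight line, and the limit set is neither a chain nor an $\mathbb R$-circle.

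**Proof of (3).** By Lemma 2.1 and (b), a quasiconformal conjugacy in $\mathbb H$ gives one on $\partial\mathbb H$. So suppose that $fGf^{-1}=G_t$ with $f$ quasiconformal on $\partial\mathbb H$.

By (2), $\rho_t(c_1)$ generates the stabilizer of a parabolic point of $G_t$. Hence $f^{-1}\rho_t(c_1)f$ is conjugate in $G$ to one of the $2k$ elements $c_j^{\pm1}$. By Lemma 4.3, this leaves finitely many possible values of $e^{i(\theta+t)}$. Shrink $\varepsilon$ so that none of them occurs for $0<t<\varepsilon$.

Rescaling $[0,\varepsilon)$ to $[0,\pi/2)$ completes the proof. $\square$

Corollary 4.2 follows: $f_t$ descends to the quotients, and a quasiconformal homeomorphism between them would lift to one excluded by (3).

*Remark 4.4.* Every Fuchsian signature with at least four cusps occurs in Theorem 4.1. Indeed, a Fuchsian group with cusps is a free product of cyclic groups. It therefore lifts from $PU(1,1)$ to the stabilizer $U(1,1)$ of $L$, each elliptic generator lifting to an element of the same order.

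## 5. Bending deformations

*Proof of Theorem 5.1.* Let $P\subset\mathbb H$ be the plane where $\zeta$ and $w$ are real. We may assume that $A=P\cap L$ is a lift of $\alpha$. Its stabilizer in $G$ is generated by a dilation $a(\zeta,w)=(e^\ell\zeta,e^{2\ell}w)$. Since $\alpha$ is simple and compact, there is $d_0>0$ such that the closed $d_0$-neighborhoods in $P$ of the lifts of $\alpha$ are disjoint and locally finite.

**The elementary bending.** On $\mathbb H\setminus L$ use the coordinates

$$\xi=\log|w|,\qquad y=\frac{\operatorname{Im}w}{\operatorname{Re}w},\qquad\tanh r=\frac{|\zeta|}{\sqrt{\operatorname{Re}w}},\qquad\varphi=\arg\frac{\zeta}{\sqrt w}.$$

Write $C=\cosh r$, $S=\sinh r$, $\kappa=\tanh r$ and $m=\sqrt{1+y^2}$. Substitution in (2.1) gives

$$ds^2=dr^2+C^2\frac{|dw|^2}{4(\operatorname{Re}w)^2}+S^2C^2\Big(d\arg\zeta-\frac{d\operatorname{Im}w}{2\operatorname{Re}w}\Big)^2.$$

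So an orthonormal coframe is

$$e_0=dr,\qquad e_1=\tfrac12Cm\,d\xi,\qquad e_2=\frac{C\,dy}{2m},\qquad e_3=SC\big(d\varphi-\tfrac12y\,d\xi\big).$$

Fix a small $\delta>0$, to be specified below. Take a smooth $2\pi$-periodic function $\chi$ equal to $1$ for $|\varphi|\le\frac\pi2-\delta$ and to $0$ for $|\varphi-\pi|\le\frac\pi2-\delta$. Define

$$\Phi_\eta(\xi,y,r,\varphi)=\big(\xi,\ (1+\eta\kappa^2\chi'(\varphi))\,y,\ r,\ \varphi+\eta\chi(\varphi)\big),\tag{5.1}$$

and let $\Phi_\eta$ be the identity on $L$. For small $|\eta|$ this is a homeomorphism of $\mathbb H$ commuting with $a$. The change in $y$ is chosen so that the contact form $d\varphi-\frac12y\,d\xi$ at infinity is only rescaled.

We claim that $\Phi_\eta^*e_i=e_i+O(\eta)$ uniformly. This is clear for $e_0$. It holds for $e_1$ because $m\circ\Phi_\eta=(1+O(\eta))m$. Using $1-\kappa^2=C^{-2}$, we find

$$\Phi_\eta^*e_3=(1+\eta\chi')e_3+\eta\chi'\frac{\kappa y}{Cm}\,e_1,$$

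$$\Phi_\eta^*e_2=\frac{m}{m\circ\Phi_\eta}\Big((1+\eta\kappa^2\chi')e_2+\frac{\eta y}{2m}\Big(\chi''C\kappa^2d\varphi+\frac{2\kappa\chi'}{C}\,e_0\Big)\Big).$$

Here $C\kappa^2d\varphi=SC^{-2}e_3+\kappa^2(y/m)e_1$ is bounded, which proves the claim. Since $L$ has codimension two, $\Phi_\eta$ is $2$-bi-Lipschitz on all of $\mathbb H$ for small $|\eta|$.

**Localization in a collar.** The group $PO(2,1)$ preserves both the Hermitian form $|Z_1|^2-\operatorname{Re}(Z_2\bar Z_3)$ and the bilinear form with $Z\cdot Z=Z_1^2-Z_2Z_3$. Lift $x=(\zeta,w)\in\mathbb H$ to

$$Z=U+iV=(\zeta,w,1)/\sqrt{w-\zeta^2},$$

so that $Z\cdot Z=-1$. This condition determines the lift up to sign. From $U\cdot U-V\cdot V=-1$ and $U\cdot U+V\cdot V<0$ we get $U\cdot U<-\frac12$. Thus $\Pi(x)=[U]$ is a continuous $PO(2,1)$-equivariant retraction of $\mathbb H$ onto $P$.

Put $q=\zeta/\sqrt w$, so that $|q|<1$ and $\arg q=\varphi$. The signed distance $s(x)$ from $\Pi(x)$ to $A$ satisfies

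$$\sinh s=\frac{U_1}{\sqrt{-U\cdot U}},\qquad U_1=\operatorname{Re}\frac q{\sqrt{1-q^2}}.$$

The number $U_1$ has the sign of $\operatorname{Re}q$, and it tends to $0$ uniformly as $\varphi\to\pm\frac\pi2$. Choose $\delta$ so that $|s|<d_0/2$ whenever $\varphi$ is within $\delta$ of $\pm\frac\pi2$. Then

$$\Phi_\eta=\mathrm{id}\ \text{ on }\{s\le-d_0/2\},\qquad\Phi_\eta=R_\eta\ \text{ on }\{s\ge d_0/2\}.\tag{5.2}$$

**The equivariant map.** The lifts of $\alpha$ cut $P$ into pieces whose adjacency graph is a tree. For a lift $gA$, let $p^-$ and $p^+$ be the adjacent pieces, on the $g$-images of the sides $s<0$ and $s>0$. Put $b(p^-,p^+)=gR_\eta g^{-1}$. This extends uniquely to all pairs of pieces so that

$$b(p,p')b(p',p'')=b(p,p''),\qquad b(gp,gp')=g\,b(p,p')\,g^{-1}.$$

Let $p_0$ be the piece adjacent to $A$ on the negative side. The bending representation is $\rho_\eta(g)=b(p_0,gp_0)\,g$. For separating $\alpha$ it conjugates one factor of the amalgam by $R_\eta$, and otherwise it multiplies the stable letter by $R_\eta$, as in [A1, (5.3)].

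Define

$$F_\eta(x)=\begin{cases}b(p_0,p)\,x&\text{if }\Pi(x)\in p\text{ is at distance }>d_0/2\text{ from all lifts},\\ b(p_0,p^-)\,g\Phi_\eta g^{-1}(x)&\text{if }d(\Pi(x),gA)<d_0.\end{cases}$$

The second formula does not depend on the choice of $g$, because $\Phi_\eta$ commutes with $a$. The two formulas agree on overlaps by (5.2). The identities for $b$ give $F_\eta g=\rho_\eta(g)F_\eta$.

Locally, $F_\eta$ is a $2$-bi-Lipschitz homeomorphism onto an open set. Since $\mathbb H$ is complete, rectifiable paths lift, so $F_\eta$ is a covering. It is therefore a $2$-bi-Lipschitz homeomorphism of $\mathbb H$. By (b) it extends to an equivariant homeomorphism of $\overline{\mathbb H}$ which is quasiconformal on $\partial\mathbb H$.

Each $b(p,p')$ is a finite product of conjugates of $\exp(\pm\eta J)$. Together with (5.1), this gives the stated dependence on $\eta$. $\square$
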